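\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, mathtools, xcolor, hyperref}

\newcommand{\dfn}[1]{\textcolor{red}{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\title[Beyond Coxeter Symmetry]{Beyond Coxeter Symmetry: An Invariance Principle for Random Billiard Walks in Stationary Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

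\begin{document}

\begin{abstract}
In the \emph{random billiard walk}, a laser is reflected with probability $p$ at each hyperplane it meets. It is known to converge to Brownian motion in the Coxeter arrangement of an affine Weyl group. We prove an invariance principle, in probability over the initial data, that requires no reflection symmetry. It holds in stationary ergodic arrangements with finitely many directions and gaps bounded above and below, whether periodic, quasiperiodic or disordered. The angles between mirrors are arbitrary, apart from a set of Hausdorff dimension zero in rank two. We give explicit bounds on the covariance, which for irrational planar arrangements differ by less than $9\%$, and compute it exactly for irrational parallelogram grids. We also prove Carpenter's conjecture that in Coxeter arrangements the variance is monotone in $p$.
\end{abstract}

\maketitle

\section{Introduction}

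\subsection{The Random Billiard Walk}
Rule the plane with two families of equally spaced parallel lines, and regard every line as a half-silvered mirror. A laser moves at unit speed. At each encounter with a mirror, independently of the past, it is
\begin{itemize}
\item reflected with probability $p\in(0,1)$, or
\item transmitted with probability $q:=1-p$.
\end{itemize}
If the two families are perpendicular, the coordinates of the laser are independent one-dimensional walks. If their angle is an irrational multiple of $\pi$, the laser visits infinitely many directions, and which mirror it meets next depends on its whole history. Does it still diffuse?

The same rule defines the \dfn{random billiard walk} $(L_t)_{t\ge0}$ in other hyperplane arrangements. We study it in the following class.

\begin{definition}
Let $\alpha_1,\dots,\alpha_k$ be pairwise nonparallel unit vectors spanning $\RR^d$. A \dfn{stationary arrangement} is a random union $\omega$ of $k$ bi-infinite families of hyperplanes, called \dfn{mirrors}, such that:
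\begin{enumerate}
\item The mirrors of the $j$-th family are orthogonal to $\alpha_j$, and the gaps between consecutive ones lie in a fixed interval $[\Lambda^{-1},\Lambda]$.
\item The law $\PP$ of $\omega$ is invariant and ergodic under translations of $\RR^d$.
\end{enumerate}
We write $\rho_j$ for the mean number of mirrors of the $j$-th family per unit length.
\end{definition}

Every locally finite, lattice-periodic arrangement with bounded cells gives an example, after a uniformly random translation. So do the quasiperiodic multigrids behind Penrose tilings \cite{dB81}, with Haar measure on the closure of their translates, and arrangements with i.i.d.\ gaps uniform in $[\Lambda^{-1},\Lambda]$. The arrangement is sampled once and then frozen.

\subsection{Background and Context}
Defant, Jiradilok, and Mossel \cite{DJM25} defined the walk in the Coxeter arrangement of an affine Weyl group, and proved a central limit theorem for rational initial directions. Carpenter \cite{C25} obtained convergence to Brownian motion for every direction. Both papers rest on the invariance of the arrangement under its own reflections. This makes the sequence of wall labels deterministic, so that the walk is a product of independent group elements, and it confines the direction to a finite set on which it mixes exponentially fast. In general both features are lost. Physicists use the same dynamics to model light in foams, where diffusion constants have been computed along special directions and otherwise simulated \cite{MS03}.

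We work instead with the arrangement seen from the laser, following Kipnis and Varadhan \cite{KV86}. This Markov chain is not reversible. Limit theorems for such chains usually ask for an $H_{-1}$ bound together with some form of sector condition \cite{KLO12}. T\'oth \cite{T86} treated persistent random walks in random environments, and Kozma and T\'oth \cite{KT17} showed that the $H_{-1}$ bound suffices for elliptic doubly stochastic walks on $\ZZ^d$; see \cite{T26} for weaker ellipticity. These theorems do not cover our chain. Its state includes a point of impact and a velocity, which are only ever moved by isometries. The main task is to control oscillations in these variables.

\subsection{Main Results}
Let $s_j$ be the linear reflection along $\alpha_j$, and let $W$ be the group generated by $s_1,\dots,s_k$. If $W$ is reducible, the normals split into orthogonal classes, and the corresponding components of the laser move independently given the initial data. We therefore assume throughout that $W$ is irreducible.

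An irrational number $\vartheta$ is \dfn{exponentially Liouville} if $\dist(n\vartheta,\ZZ)\le e^{-cn}$ for some $c>0$ and infinitely many $n\geq1$. Such numbers form a set of Hausdorff dimension zero. Call an arrangement \dfn{exceptional} if $d=2$, $k\ge3$, $W$ is infinite, and every irrational $\vartheta$ for which $\pi\vartheta$ is an angle between two mirrors is exponentially Liouville.

Start the laser at the origin in a direction $b$, uniform on $S^{d-1}$ and independent of $\omega$. Put $L^{(n)}(t):=n^{-1/2}L_{nt}$ for $t\in[0,1]$.

\begin{theorem}\label{thm:main}
Let $\omega$ be a stationary arrangement that is not exceptional, and let $p\in(0,1)$. The conditional law of $L^{(n)}$ given $(\omega,b)$ converges weakly on $C([0,1],\RR^d)$, in probability, to the law of a Brownian motion. Its covariance $\Sigma$ is positive definite and does not depend on the sample $\omega$. If $W$ is infinite, it does not depend on $b$ either.
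\end{theorem}

Our second result locates $\Sigma$ using only the directions and densities of the mirrors. Let $\Vc:=Wb$ if $W$ is finite and $\Vc:=S^{d-1}$ otherwise, with uniform probability measure $dv$. Set $m_{r,j}:=\int_\Vc|v\cdot\alpha_j|^r\,dv$.

\begin{theorem}\label{thm:bounds}
In the setting of Theorem~\ref{thm:main},
\[
\frac1{d^2}\Big(\sum_j\rho_jm_{3,j}\,\alpha_j\alpha_j^\top\Big)^{-1}\preceq\frac p{1-p}\,\Sigma\preceq\Big(\sum_j\frac{\rho_j}{m_{1,j}}\,\alpha_j\alpha_j^\top\Big)^{-1}.
\]
If $k=d=2$ and $W$ is infinite, the upper bound is an equality.
\end{theorem}

When $W$ is infinite, both bounds are multiples of $(\sum_j\rho_j\alpha_j\alpha_j^\top)^{-1}$. The factors are $3\pi/16\approx0.589$ and $2/\pi\approx0.637$ in the plane, and $4/9$ and $1/2$ in three dimensions. For the irrational grid we began with, the covariance is exactly
\[
\Sigma=\frac2\pi\cdot\frac{1-p}p\,\big(\rho_1\alpha_1\alpha_1^\top+\rho_2\alpha_2\alpha_2^\top\big)^{-1}.
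\]

Bounds of the same kind settle \cite[Conjecture 9.1]{C25}. Let $\Phi\subset\RR^d$ be an irreducible crystallographic root system with Coxeter number $h$, and take the mirrors $x\cdot\alpha\in\ZZ$ for $\alpha\in\Phi$. Fix any $L_0$ off the mirrors and any $b$ such that the ray $L_0+tb$ never meets two mirrors at once. Let $\sigma^2I_d$ be the limiting covariance from \cite{C25}.

\begin{theorem}\label{thm:monotone}
The variance $\sigma^2$ is strictly decreasing in $p$. Moreover, with $\beta:=\sum_{\alpha\in\Phi^+}|b\cdot\alpha|/|\alpha|^2$,
\[
\frac{\beta}{d(h-1)^2}\le\frac p{1-p}\,\sigma^2\le\frac{4\beta}{dh^2}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} concerns typical initial data, whereas in Coxeter arrangements \cite{C25} treats all of them. We do not know whether the exceptional case is really different.
\end{remark}

\subsection{Roadmap}
We locate the laser by counting, with signs, the mirrors it has crossed. In Section~\ref{sec:tame} we show that these counts are sums of a forward and a backward martingale, which gives tightness. Convergence needs a further property of their drift, which we call tameness.

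Although reflections do not preserve the arrangement, almost every line meets every mirror, so every reflection is available to the laser. Section~\ref{sec:words} turns this observation into an estimate. We prove tameness for finite $W$ in Section~\ref{sec:finite}, by sliding collisions along the mirrors. For infinite $W$, grazing collisions spoil that argument. In Section~\ref{sec:infinite} we use instead that short products of reflections give very small translations. Sections~\ref{sec:proof} and~\ref{sec:monotone} prove the three theorems.

\section{Preliminaries and Background}

Constants $C,c>0$ may depend on the law of the arrangement, on $p$, and on $b$ when $W$ is finite. We number the normals so that $\alpha_1,\dots,\alpha_d$ is a basis.

\subsection{The Collision Chain}
Give the space of pairs $(\omega,v)$ the measure $\mu:=\PP\otimes dv$. When $\omega$ is understood, we write $f(x,v)$ for $f(\omega-x,v)$. A \dfn{collision} is a pair $\zeta=(\omega,v)$ with the origin on a mirror. Collisions carry the finite measure $\nu$ given by
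\[
\int g\,d\nu:=\EE\int_\Vc\sum_{H\in\omega}\int_{H\cap[0,1]^d}g(x,v)\,|v\cdot\alpha_H|\,dA(x)\,dv,
\]
where $\alpha_H$ is the normal of $H$ and $dA$ is surface measure. We discard the null set of trajectories that meet two mirrors at once.

Let $T$ move a collision straight ahead to the next mirror, and let $S$ reflect its velocity in the current mirror. We write $fT$ for $f\circ T$, and similarly for other maps. Let $\tau(\zeta)\le C$ be the length of the straight flight arriving at $\zeta$. Along lines of direction $v$, Lebesgue measure is $|v\cdot\alpha_H|\,dA\,dt$. Hence $T$ and $S$ preserve $\nu$, and
\begin{equation}\label{eq:santalo}
\int F\,d\mu=\int\tau F^{\rm av}\,d\nu,
\end{equation}
where $F^{\rm av}(\zeta)$ is the average of $F$ over that flight. We extend each $f\in L^2(\nu)$ to all pairs $(\omega,v)$ by taking its value at the next collision. Thus $f\in L^2(\mu)$, and along a line $f$ is a step function with jumps $fT-f$.

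The successive collisions of the laser satisfy $\zeta_{n+1}=TS^{\eps_n}\zeta_n$, where the $\eps_n$ are independent Bernoulli$(p)$ variables. The transition operator is $Pf=q\,fT+p\,fTS$. Unless stated otherwise, we start this chain from its stationary law $\nu/|\nu|$, where $|\nu|$ is the total mass.

For a pair $c=(c^0,c^1)\in L^2(\nu)^2$, put
\[
\|c\|^2:=q\|c^0\|_\nu^2+p\|c^1\|_\nu^2,\qquad\bar c:=qc^0+pc^1,\qquad A_n(c):=\sum_{i<n}c^{\eps_i}(\zeta_i).
\]
If the \dfn{drift} $\bar c$ vanishes, then $A_n(c)$ is a martingale. A single function $g$ is identified with the pair $(g,g)$. The \dfn{gradient} of $f\in L^2(\nu)$ is $\nabla f:=(fT-f,\,fTS-f)$. It satisfies
\begin{equation}\label{eq:energy}
A_n(\nabla f)=f(\zeta_n)-f(\zeta_0),\qquad\overline{\nabla f}=(P-I)f,\qquad\langle f,(I-P)f\rangle_\nu=\tfrac12\|\nabla f\|^2.
\end{equation}
Let $\Gc$ be the closure of the space of gradients.

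\subsection{Reflection Groups}
We use two known results.

\begin{theorem}[Eaton--Perlman \cite{EP77}]\label{thm:EP}
An infinite irreducible subgroup of $O(d)$ generated by reflections is dense in $O(d)$.
\end{theorem}

\begin{theorem}[Solovay--Kitaev; see {\cite[Section 1.5]{V13}}]\label{thm:SK}
Let $d\ge3$, and fix a finite symmetric set generating a dense subgroup of $SO(d)$. For $\eta<1/2$, every element of $SO(d)$ is within $\eta$ of a product of at most $C\log^C(1/\eta)$ generators.
\end{theorem}

\begin{lemma}\label{lem:ergodic}
The collision chain is ergodic (for almost every $b$, if $W$ is finite).
\end{lemma}
\begin{proof}
The maximal spectral type of the translations on the mean-zero part of $L^2(\PP)$ has no atom at $0$. By Fubini's theorem it gives no mass to $v^\perp$ for almost every $v$, and then translation in direction $v$ is ergodic. If $Pf=f$, then $f=fT=fS$ by \eqref{eq:energy}. So $f$ is a $W$-invariant function of $v$ alone. It is constant, by Theorem~\ref{thm:EP} in the infinite case.
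\end{proof}

\subsection{Smoothing Operators}\label{sec:smoothing}
For $F$ on $\RR^d$, write $DF$ for the spatial gradient and
\[
\Delta_yF:=F(\cdot+y)-F,\qquad\langle x\rangle:=1+|x|,\qquad\|F\|_*^2:=\int|F(x)|^2\langle x\rangle^{-d-4}dx.
\]
By stationarity, $\int\|f(\cdot,v)\|_*^2\,d\mu$ is a constant multiple of $\|f\|_\mu^2$.

Fix a radial $\phi$ whose Fourier transform is smooth, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. For $K\ge K_0:=1/(2\Lambda)$, let $Q_K$ be convolution in $x$ with $\phi_K:=K^d\phi(K\cdot)$. If $m$ ranges over a bounded subset of $C_c^\infty$, the Fourier multipliers $m(\xi/K)$ are uniformly bounded for $\|\cdot\|_*$, because their kernels decay rapidly. For fixed $K$, the image of $F$ is also pointwise $O(\|F\|_*)$ on bounded sets.

\begin{lemma}\label{lem:division}
Suppose $(Ky_1,\dots,Ky_d)$ lies in a fixed compact set of bases of vectors of length at most $1$. Then $\|DQ_KF\|_*\le CK\max_i\|\Delta_{y_i}F\|_*$. For fixed $K$, the same bound holds pointwise on bounded sets.
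\end{lemma}
\begin{proof}
Let $(y_i^*)$ be the basis dual to $(Ky_i)$. The symbol of $DQ_K$ is
\[
K\sum_i m_i(\xi/K)(e^{\mathrm i\xi\cdot y_i}-1),\qquad m_i(\xi):=\hat\phi(\xi)\,\frac{\mathrm i\xi\cdot Ky_i}{e^{\mathrm i\xi\cdot Ky_i}-1}\,y_i^*.
\]
The $m_i$ are bounded in $C_c^\infty$, since $|\xi\cdot Ky_i|\le2$ on their support.
\end{proof}

\section{Tame Drifts}\label{sec:tame}

Call $a\in L^2(\nu)$ \dfn{odd} if $aS=-a$, and call a pair \dfn{balanced} if both entries are odd. Let $\eta_j$ equal $\operatorname{sgn}(v\cdot\alpha_j)$ at collisions with the $j$-th family, and $0$ at all others. It is odd, and $A_n((\eta_j,0))$ is the signed number of mirrors of that family crossed by the laser. The next lemma is a forward--backward decomposition in the spirit of Lyons and Zheng \cite{LZ88}.

\begin{lemma}\label{lem:balanced}
If $c$ is balanced, then $\EE[A_n(c)^2]\le Cn\|c\|^2$. Moreover, the processes $n^{-1/2}A_{\lfloor nt\rfloor}(c)$ are tight, with continuous limit points.
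\end{lemma}
\begin{proof}
Write $c=(a,-\frac qpa)+(a',\frac qpa')$ with $a,a'$ odd. The first pair has zero drift. For the second, put $\zeta_i':=S^{\eps_i}\zeta_i=T^{-1}\zeta_{i+1}$. Since $S$ preserves $\nu$, the coin $\eps_i$ is independent of $\zeta_i'$ and the later coins. Given these, the $i$-th increment is $a'(\zeta_i')$ with probability $q$ and $-\frac qpa'(\zeta_i')$ with probability $p$. So these increments are martingale differences in reversed time. Both claims follow from orthogonality and the invariance principle for stationary ergodic martingale differences \cite{HH80}.
\end{proof}

If $c=\nabla f$, then $c^1-c^0S=fS-f$ is odd. Passing to limits, we find that
\begin{equation}\label{eq:even}
\text{the two entries of any $c\in\Gc$ differ by an odd function.}
\end{equation}
Let $H_{-1}$ be the Hilbert space of $g\in L^2(\nu)$ for which
\[
\|g\|_{-1}:=\sup\{\langle g,f\rangle_\nu:\|\nabla f\|\le1\}
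\]
is finite. We have $\|g\|_\nu\le C\|g\|_{-1}$. If $g$ is odd, then $\langle g,f\rangle_\nu=\frac12\langle g,f-fS\rangle_\nu$, so also $\|g\|_{-1}\le C\|g\|_\nu$. For $g\in H_{-1}$ and $u=(\lambda+I-P)^{-1}g$, pairing with $u$ and using \eqref{eq:energy} gives
\begin{equation}\label{eq:resolvent}
\lambda\|u\|_\nu^2+\|\nabla u\|^2\le C\|g\|_{-1}^2.
\end{equation}

\begin{definition}
A function $g\in H_{-1}$ is \dfn{tame} if there is $c\in\Gc$, called its \dfn{corrector}, such that $\bar c=-g$ and $A_n(c)/\sqrt n\to0$ in probability.
\end{definition}

For example, if $u\in L^2(\nu)$ and $(I-P)u\in H_{-1}$, then $(I-P)u$ is tame with corrector $\nabla u$.

\begin{lemma}\label{lem:closed}
The tame functions form a closed subspace of $H_{-1}$. The corrector is unique, and $\|c\|\le C\|g\|_{-1}$.
\end{lemma}
\begin{proof}
Take $\lambda=1/n$ in \eqref{eq:resolvent}. Then
\[
A_n(g)=\tfrac1nA_n(u)+A_n(\nabla u-\overline{\nabla u})+u(\zeta_0)-u(\zeta_n),
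\]
so $\EE[A_n(g)^2]\le Cn\|g\|_{-1}^2$ for every $g\in H_{-1}$. Suppose $g$ has corrector $c$. By the martingale central limit theorem, $A_n(g+c)/\sqrt n$ tends to a Gaussian of variance $\|g+c\|^2/|\nu|$, and hence so does $A_n(g)/\sqrt n$. Fatou's lemma gives $\|g+c\|\le C\|g\|_{-1}$. It follows that $\|c\|\le C\|g\|_{-1}$ and $\EE[A_n(c)^2]\le Cn\|g\|_{-1}^2$. Applying these bounds to differences proves uniqueness and closedness.
\end{proof}

Our goal in the next three sections is to show that each $\eta_j$ is tame.

\section{From Reflections to Translations}\label{sec:words}

Fix $f\in L^2(\nu)$. Its \dfn{local energy} $e(v)=e(\omega,v)\geq0$ is defined by
\[
e(v)^2:=\sum_{H\in\omega}\int_H\big(|fT-f|^2+|fS-f|^2\big)(z,v)\,\langle z\rangle^{-d-1}|v\cdot\alpha_H|\,dA(z).
\]
By stationarity, $\|e\|_\mu\le C\|\nabla f\|$. We write $r_H$ for the affine reflection in $H$.

\begin{lemma}\label{lem:reflect}
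Let $H$ be a mirror of the $j$-th family within distance $\Lambda$ of the origin. Put $\eps:=|v\cdot\alpha_j|$ and $G(x):=f(r_Hx,s_jv)-f(x,v)$. Let $U$ be the set of $x$ with $|x|\le\Lambda+2$ and $\dist(x,H)\le\eps$. Then
\[
\eps^{d+2}\|G\|_*^2+\|G\|_{L^2(U)}^2\le C\big(e(v)^2+e(s_jv)^2\big).
\]
Also, $\|\Delta_{tv}f(\cdot,v)\|_*\le Ce(v)$ for $0\le t\le1$.
\end{lemma}
\begin{proof}
The lines through $(x,v)$ and $(r_Hx,s_jv)$ meet $H$ at the same point, at distance at most $C\langle x\rangle/\eps$ from $x$. Follow the first line to this point and return along the second. This writes $G(x)$ as one value of $fS-f$ plus at most $C\langle x\rangle/\eps$ values of $\pm(fT-f)$.

Apply Cauchy--Schwarz and integrate in $x$. A collision at $z$ is used only by points $x$ of one line, and only if $\langle x\rangle\ge c\eps\langle z\rangle$. Its total weight is at most
\[
C\eps^{-1}\int_{\langle x\rangle\ge c\eps\langle z\rangle}\langle x\rangle^{-d-3}\,dt\le C\eps^{-d-2}\langle z\rangle^{-d-1},
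\]
where $dt$ is length along that line. This bounds $\|G\|_*$. For the other two bounds, the same argument uses only segments of length at most $1$, so no power of $\eps$ appears.
\end{proof}

Reflecting in the two mirrors of the $j$-th family that enclose the origin gives a translation $t_j=t_j(\omega)$, a positive multiple of $\alpha_j$ with length in $[2/\Lambda,2\Lambda]$. We obtain other translations by conjugation.

A \dfn{word} is a finite sequence of the $s_j$, applied from right to left. It has \dfn{cost} at most $J$ at $v$ if it has at most $J$ letters and, starting from $v$, each letter $s_j$ is applied to a velocity $v'$ with $|v'\cdot\alpha_j|\ge1/J$.

\begin{lemma}\label{lem:words}
Let $y$ be a sum of at most $J$ vectors $\pm w^{-1}t_j$, where each word $s_jw$ has cost at most $J$ at $v$. Then
\[
\|\Delta_yf(\cdot,v)\|_*\le CJ^{C_0}\max_{v'}e(v'),
\]
where $v'$ runs over the velocities visited by these words, and $C_0$ depends only on $d$.
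\end{lemma}
\begin{proof}
Lift $w$ to a product $\tilde w$ of reflections in mirrors within distance $\Lambda$ of the origin. Conjugating the translation $t_j$ by $\tilde w$ gives $w^{-1}t_j$. So translation by $y$ is a product of at most $2J^2$ such reflections, each applied at a velocity with $\eps\ge1/J$. Every partial product moves the origin by $O(J^2)$, so composing with it changes $\|\cdot\|_*$ by a factor $O(J^{d+4})$. Now telescope and apply Lemma~\ref{lem:reflect}.
\end{proof}

\section{Finite Groups: Sliding Along the Mirrors}\label{sec:finite}

\begin{prop}\label{prop:finite}
If $W$ is finite, then for almost every $b$, every odd function is tame.
\end{prop}

We take $b$ such that Lemma~\ref{lem:ergodic} holds, the vectors $wb$ are distinct, and none is parallel to a mirror. By Fubini's theorem we may also assume that, almost surely, no nonzero vector in the lattice dual to $t_1(\omega),\dots,t_d(\omega)$ is orthogonal to any $wb$.

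We first show that a smoothed function is, up to a controlled error, a function of position alone.

\begin{lemma}\label{lem:position}
We have $\|DQ_{K_0}f\|_\mu\le C\|\nabla f\|$. For each $K\ge1$ there is a finite random variable $C_K(\omega)$, independent of $f$, such that
\[
|Q_Kf(\omega,v)-Q_{K_0}f(\omega,b)|\le C_K(\omega)\sum_{v'\in\Vc}e(\omega,v').
\]
\end{lemma}
\begin{proof}
Write $E:=\sum_{v'}e(v')$. Lemmas~\ref{lem:words} and~\ref{lem:division}, with the basis $t_1,\dots,t_d$, give $|DQ_{K_0}f(x,v)|\le CE$ for bounded $x$. This proves the first claim. Applying $Q_{K_0}$ to the function $G$ of Lemma~\ref{lem:reflect} then gives
\[
|Q_{K_0}f(0,v)-Q_{K_0}f(0,s_jv)|\le CE.
\]
It remains to bound $(Q_K-Q_{K_0})f(0,v)$. The symbol of $Q_K-Q_{K_0}$ is supported on $K_0\le|\xi|\le2K$. By our choice of $b$, the functions $e^{\mathrm i\xi\cdot y}-1$ for $y\in\{t_1,\dots,t_d,v/K\}$ have no common zero there. The symbol is thus a combination of these functions with coefficients in $C_c^\infty$, depending measurably on $\omega$. Each of these $y$ satisfies $\|\Delta_yf(\cdot,v)\|_*\le CE$.
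\end{proof}

We would like to smooth a corrector without losing balance. Ordinary convolution does not do this, so we modify it. The estimate below plays the role of the commutator lemma of DiPerna and Lions \cite{DL89}.

\begin{lemma}\label{lem:slide}
Suppose $\nabla f_n\to c$ and $c$ is balanced. For each $K\ge1$ there are $\tilde f_n\in L^2(\nu)$ such that $\tilde f_n-Q_Kf_n$ converges in $L^2(\mu)$ and $\nabla\tilde f_n$ converges to a balanced pair $c_K$. Moreover, $c_K\to c$ as $K\to\infty$.
\end{lemma}
\begin{proof}
Fix $y\in\RR^d$. To a line $l$ of direction $v=wb$ associate the parallel line $l':=l+wy$. Let $R_y$ send the collision of $l$ with a mirror $H$ to the collision of $l'$ with $H$. This is a translation along $H$ by a vector depending only on $y$, $v$ and $\alpha_H$, so it preserves $\nu$. The lines $r_Hl$ and $r_Hl'$ have direction $s_jwb$ and differ by $s_jwy$, where $\alpha_H=\alpha_j$. Hence $R_y$ commutes with $S$.

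Given $f$ with jumps $a:=fT-f$, define $f^y$ on $l$ by copying $f$ from $l'$ and moving each jump to the place where $l$ crosses the same mirror. Explicitly,
\begin{equation}\label{eq:slide}
f^y(x,v):=f(x+wy,v)-\sum_H\pm a(l'\cap H,v).
\end{equation}
The sum is over the mirrors separating $x$ from $x+wy$, and the sign is $+$ when $l'$ crosses $H$ before reaching $x+wy$. As $x$ moves along $l$, the two terms jump by the same amount when $x+wy$ crosses a mirror. So $f^y$ is constant on flights, and
\begin{equation}\label{eq:slidejump}
f^yT-f^y=aR_y.
\end{equation}

At a collision $\zeta$ we have $f^y=fR_y+B_ya$, where $B_ya(\zeta)$ is a signed sum of the jumps on $l'$ at the mirrors separating the points of $\zeta$ and $R_y\zeta$. Let $\mathsf d(\zeta)$ be the distance from the point of $\zeta$ to the other mirrors. Since the finitely many velocities are transverse to all mirrors,
\[
|B_ya|\le\mathbf 1_{\{\mathsf d\le C|y|\}}\sum_{|i|\le C\langle y\rangle}|aR_yT^i|.
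\]
Thus $B_y$ has norm $O(\langle y\rangle)$ on $L^2(\nu)$. As $y\to0$, we get $B_ya\to0$ for bounded $a$, and hence for all $a$. Furthermore,
\[
f^yS-f^y=(fS-f)R_y+(B_ya)S-B_ya.
\]
Together with \eqref{eq:slidejump}, this shows that $\nabla f\mapsto\nabla f^y$ extends to an operator $\mathcal T_y$ on $\Gc$ of norm $O(\langle y\rangle)$, which tends strongly to the identity as $y\to0$. The first entry of $\mathcal T_yc$ is $c^0R_y$, which is odd. So $\mathcal T_yc$ is balanced, by \eqref{eq:even}.

Set $\tilde f_n:=\int\phi_K(y)f_n^y\,dy$ and $c_K:=\int\phi_K(y)\mathcal T_yc\,dy$. Since $\phi$ is radial, the first term of \eqref{eq:slide} integrates to $Q_Kf_n$. The second is linear in $a$, with $L^2(\mu)$ norm $O(\langle y\rangle\|a\|_\nu)$. All claims follow.
\end{proof}

We finish with a sublinearity argument, as in \cite{KT17}.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $g$ be odd. By \eqref{eq:resolvent}, the gradients of $(\lambda+I-P)^{-1}g$ have a weak limit point $c\in\Gc$ as $\lambda\to0$, and $\bar c=-g$. By \eqref{eq:even}, $c$ is balanced. Choose $f_n$ with $\nabla f_n\to c$ in norm. By Lemmas~\ref{lem:balanced} and~\ref{lem:slide}, it suffices to prove that $A_N(c_K)/\sqrt N\to0$ in probability for each $K$.

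Put $F_n(\omega):=Q_{K_0}f_n(\omega,b)$. Applying Lemma~\ref{lem:position} to $f_n-f_m$ shows that $DF_n$ converges in $L^2(\PP)$, and that $\tilde f_n-F_n$ converges in $\mu$-measure to a finite function $\varphi$.

Let $X_i$ be a uniformly chosen point of the flight arriving at $\zeta_i$, and let $\xi_i$ be the pair $(\omega,v)$ seen from there. The $\xi_i$ share one law, which is absolutely continuous with respect to $\mu$. The crossing counts bound the displacement, so $|X_N-X_0|/\sqrt N$ is tight by Lemma~\ref{lem:balanced}.

Let $M_{n,m}(\omega)$ be the supremum of the averages of $|D(F_n-F_m)|$ over balls centered at the origin. Wiener's maximal ergodic theorem \cite{W39} gives $\|M_{n,m}\|_{L^2}\le C\|D(F_n-F_m)\|_{L^2}\to0$. The pointwise maximal inequality for gradients \cite{H96} gives
\[
|(F_n-F_m)(\xi_N)-(F_n-F_m)(\xi_0)|\le C|X_N-X_0|\big(M_{n,m}(\xi_0)+M_{n,m}(\xi_N)\big).
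\]
Given $\delta>0$, we can therefore fix $m$ such that, for all $N$ and all $n\ge m$, the left side exceeds $\delta\sqrt N$ with probability at most $\delta$. Now write $\tilde f_n=(\tilde f_n-F_n+F_m)+(F_n-F_m)$ in the identity $A_N(\nabla\tilde f_n)=\tilde f_n(\xi_N)-\tilde f_n(\xi_0)$, and let $n\to\infty$. With probability at least $1-\delta$,
\[
|A_N(c_K)|\le|(\varphi+F_m)(\xi_N)|+|(\varphi+F_m)(\xi_0)|+\delta\sqrt N.
\]
The laws of the first two terms do not depend on $N$, so the claim follows.
\end{proof}

\section{Infinite Groups: Translations at Every Scale}\label{sec:infinite}

\begin{prop}\label{prop:infinite}
If $W$ is infinite and the arrangement is not exceptional, then every $\eta_j$ is tame.
\end{prop}

\subsection{Two families in the plane}
This case can be solved exactly, at every irrational angle.

\begin{lemma}\label{lem:two}
Suppose $k=d=2$ and $W$ is infinite. Every odd $g$ that depends only on $v$ and the family of the mirror is tame, with corrector $(0,-g/p)$.
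\end{lemma}
\begin{proof}
A bounded function $F$ of $v$ alone has $\nabla F=(0,FS-F)$, so the claim holds for $g=F-FS$. By Lemma~\ref{lem:closed}, it suffices to show that these are dense among the functions in the statement. Suppose $g$ is orthogonal to all of them, and equals $g_j(v)$ on the $j$-th family. Then the functions $J_j(v):=\rho_j|v\cdot\alpha_j|g_j(v)$ satisfy $J_1+J_2=0$. So $J_1$ changes sign under both $s_1$ and $s_2$. It is invariant under the irrational rotation $s_1s_2$, hence constant, hence zero.
\end{proof}

For the rest of the section we exclude the case $k=d=2$. We fix $\gamma:=1/100$, and $K$ runs over $1,2,4,\dots$.

\subsection{Short words for small translations}
Nested commutators of a translation with a small rotation shrink quickly. Related ideas drive Varj\'u's analysis of i.i.d.\ random isometries \cite{V15}. Here we must also avoid grazing collisions, whatever the initial velocity.

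\begin{lemma}\label{lem:small}
For each $f\in L^2(\nu)$ there is $\hat e\geq0$ with $\|\hat e\|_\mu\le C\|\nabla f\|$ and the following property. For almost every $(\omega,v)$ and every $K$, there is a basis $y_1,\dots,y_d$ as in Lemma~\ref{lem:division} such that
\[
\|\Delta_{y_i}f(\cdot,v)\|_*\le K^\gamma\,\hat e(\omega,v).
\]
\end{lemma}
\begin{proof}
Fix $\kappa>0$ with $(C_0+2)\kappa<\gamma$. For each small $\delta$ we construct a deterministic list of $O(\delta^{-\kappa})$ words such that, for every $(\omega,v)$:
\begin{itemize}
\item there is a basis $(y_i)$ with $(y_i/\delta)$ in a fixed compact set of bases, and
\item each $y_i$ is a sum as in Lemma~\ref{lem:words}, with $J=O(\delta^{-\kappa})$ and words from the list.
\end{itemize}
This suffices. Take $\delta=c/K$, and let $\mathcal W_K$ contain the $O(K^{2\kappa})$ partial products of the listed words. Then $\hat e(\omega,v):=C\sum_KK^{C_0\kappa-\gamma}\sum_{w\in\mathcal W_K}e(\omega,wv)$ has the required properties.

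\smallskip\noindent\emph{The case $d=2$.} Identify $\RR^2$ with $\mathbb C$. After renumbering, $\alpha_2=e^{\pi\mathrm i\vartheta}\alpha_1$, where $\vartheta$ is irrational and not exponentially Liouville. Choose $n$ such that $\theta:=|e^{2\pi\mathrm in\vartheta}-1|\le3^{-1/\kappa}$. Choose $m$ with $\theta^{m+1}<\delta\le\theta^m$, and put $N:=2nm+4$. Our list consists of the alternating words in $s_1,s_2$ of length at most $N$.

Let $u_l:=e^{\pi\mathrm il\vartheta}\alpha_1$. As $s_jw$ runs through the alternating words that apply $s_2$ first, $w^{-1}\alpha_j$ runs through $u_1,u_2,\dots$ up to sign. For those that apply $s_1$ first, it runs through $u_0,u_{-1},\dots$. Even indices correspond to $j=1$. Put
\[
\eps:=\tfrac12\min_{1\le l\le2N}\dist(l\vartheta,\ZZ)=e^{-o(m)}.
\]
At most one index $|l|\le N$ has $|v\cdot u_l|<\eps$. So one of the two alternating words of length $N$ has cost $e^{o(m)}$ at $v$. Its partial products supply the vectors $\pm z^it$ for $0\le i\le nm+1$, where $z=e^{\pm2\pi\mathrm i\vartheta}$ and $|t|=|t_1|$. Take $y_1:=(z^n-1)^mt$ and $y_2:=zy_1$. Each is a sum of $2^m$ of these vectors and has length $\theta^m|t_1|$. Since $3^m\le\delta^{-\kappa}$, we are done.

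\smallskip\noindent\emph{The case $d\ge3$.} Fix a basis $X_1,\dots,X_N$ of the skew-symmetric matrices. By Theorems~\ref{thm:EP} and~\ref{thm:SK}, for each small $\eta$ there are words $w_{\eta,a}$ of length $O(\log^C(1/\eta))$ within $\eta^2$ of $\exp(\eta X_a)$. Define the \dfn{$\eta$-clearance} of $v$ as the minimum of $|wv\cdot\alpha_j|$ over all $j$ and all partial products $w$ of the words $w_{\eta,a}^{\pm1}$, including the empty and full ones. The velocities of clearance at most $t$ lie in $O(\log^C(1/\eta))$ bands of width $O(t)$ around great spheres.

Fix $B\ge\max(4,2N/\kappa)$. We claim the following for all $\eta\le\eta_0$, with $\eta_0$ small enough, and all $\delta\in[\eta^{B^2},\eta^B]$. If $v$ has $\eta$-clearance at least $\eta^{1/4}$, then one of the words
\begin{equation}\label{eq:net}
w_{\eta,1}^{m_1}\cdots w_{\eta,N}^{m_N},\qquad|m_a|\le\eta^{-1/2},
\end{equation}
has cost at most $1/\eta$ at $v$ and sends $v$ to a velocity of $\delta$-clearance at least $\eta$. Note that $\eta\ge\delta^{1/4}$, and that there are at most $\eta^{-N}$ words in \eqref{eq:net}.

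Indeed, after each factor $w_{\eta,a}^{\pm1}$ the velocity is within $O(\eta^{1/2})$ of $v$, so it has $\eta$-clearance at least $\eta^{1/4}/2$. This bounds the cost. The endpoints are $v+\eta\sum_am_aX_av+O(\eta)$, so they are $O(\eta)$-dense in a cap of radius $c\eta^{1/2}$. The velocities of $\delta$-clearance $O(\eta)$ cover a fraction $O(\eta^{1/2}\log^C(1/\delta))<1$ of this cap. Clearance is $1$-Lipschitz, so the claim follows.

For small $\eta_0$, the velocities of $\eta_0$-clearance greater than $\eta_0^{1/4}$ form a nonempty open set. By density, some word moves any given $v$ into it. Deleting the letters that fix the current velocity makes its cost finite. By compactness, finitely many words of bounded cost serve for all $v$.

Now put $\eta_n:=\eta_0^{B^n}$ (within this proof only), and choose $n$ with $\eta_{n+2}<\delta\le\eta_{n+1}$. Apply the claim along $\eta_0,\eta_1,\dots,\eta_n,\delta$. We obtain a word $w$ of cost $O(1/\eta_n)$ at $v$, taken from a list of size $O(\eta_n^{-2N})$, such that $wv$ has $\delta$-clearance at least $\eta_n\ge\delta^{1/B}$. The words $s_jw$ and $s_jw_{\delta,a}w$ then have cost $O(\delta^{-\kappa})$ at $v$, and they supply the vectors
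\[
(w_{\delta,a}w)^{-1}t_j-w^{-1}t_j=-\delta\,w^{-1}X_at_j+O(\delta^2).
\]
It remains to choose $d$ pairs $(a,j)$ for which the $X_a\alpha_j$ form a basis.
\end{proof}

\subsection{Two Poincar\'e inequalities}
For a function $F(\omega,v)$, write $Fs_j$ for $F(\omega,s_jv)$, and define
\[
\Dc(F):=\|DF\|_\mu+\sum_j\big\||v\cdot\alpha_j|^{1/2}(F-Fs_j)\big\|_\mu.
\]
The exponent $1/2$ matches the weight in $\nu$, and we cannot afford any loss in it.

\begin{lemma}\label{lem:poincare}
For $f\in L^2(\nu)$, we have $\|DQ_Kf\|_\mu\le CK^{1+\gamma}\|\nabla f\|$ and $\Dc(Q_1f)\le C\|\nabla f\|$.
\end{lemma}
\begin{proof}
Fix $(\omega,v)$, and write $F:=f(\cdot,v)$ and $\hat e:=\hat e(\omega,v)$. Lemmas~\ref{lem:division} and~\ref{lem:small} give
\begin{equation}\label{eq:P1}
\|DQ_KF\|_*\le CK^{1+\gamma}\hat e,
\end{equation}
which proves the first claim.

For the second, take $H$, $\eps$ and $U$ as in Lemma~\ref{lem:reflect}. Let $\psi$ be a smooth $r_H$-invariant probability density supported in $U$, with $\psi\le C/\eps$ and $|D\psi|\le C/\eps^2$. By that lemma,
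\[
\Big|\int\psi f(\cdot,v)-\int\psi f(\cdot,s_jv)\Big|\le C\eps^{-1/2}\big(e(v)+e(s_jv)\big).
\]
It therefore suffices to prove the following bound, which applies equally at $s_jv$:
\begin{equation}\label{eq:slab}
\Big|\int\psi F-Q_1F(0)\Big|\le C\eps^{-1/2}\hat e.
\end{equation}

We spread $\psi$ out one scale at a time. Let $Y$ be uniform in the unit ball and put $Y_1:=0$. Let $Y_{2K}-Y_K$ be a point nearest to $Y-Y_K$ in the lattice generated by the basis of Lemma~\ref{lem:small} at scale $2K$. Then $|Y-Y_K|\le C/K$. The difference $Y_{2K}-Y_K$ takes boundedly many values $y$, and each has $\|\Delta_yF\|_*\le CK^\gamma\hat e$.

Let $\psi_K(x):=\EE[\psi(x-Y_K)]$, a probability density supported in a fixed ball. For $K\le2/\eps$, the point $x-Y_K$ lies in $U$ with probability $O(1/K)$. Hence $\psi_K\le C/(\eps K)$ and $|D\psi_K|\le C/(\eps^2K)$. It follows that
\[
\Big|\int(\psi_{2K}-\psi_K)F\Big|\le\sum_y\int\psi_K|\Delta_yF|\le C\eps^{-1/2}K^{\gamma-1/2}\hat e.
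\]
This is summable in $K$. So in \eqref{eq:slab} we may replace $\psi$ by $\psi_*:=\psi_{K_*}$, where $K_*\in[1/\eps,2/\eps)$. Now $\psi_*\le C$ and $|D\psi_*|\le C/\eps$.

Dividing the symbol of $Q_{2K}-Q_K$ by $-|\xi|^2$ and applying the result to $DQ_{4K}F$, we write $(Q_{2K}-Q_K)F=\operatorname{div}G_K$. By \eqref{eq:P1}, $\|G_K\|_*\le CK^{\gamma-1}\hat e$ and $\|\operatorname{div}G_K\|_*\le CK^\gamma\hat e$. Therefore
\[
\Big|\int\psi_*(F-Q_1F)\Big|\le C\hat e\sum_KK^\gamma\min\Big(1,\frac1{\eps K}\Big)\le C\eps^{-\gamma}\hat e.
\]
Finally, $|\int\psi_*Q_1F-Q_1F(0)|\le C\hat e$ by the pointwise part of Lemma~\ref{lem:division}.
\end{proof}

\subsection{Regularity of an approximate corrector}
Recall that $\mathsf d(\zeta)$ is the distance from a collision to the other mirrors. We have $\tau\ge\mathsf d$ and $\nu(\mathsf d<t)\le Ct$. The odd functions
\[
g:=\eta_j\min(1,\mathsf d/t_0)
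\]
tend to $\eta_j$ in $H_{-1}$ as $t_0\to0$. By Lemma~\ref{lem:closed}, it suffices to show that each is tame. Fix one, let constants depend on $t_0$, and note that $|g|\le C\tau$. For $0<\lambda\le1$, define
\[
u(\zeta):=\EE\Big[\sum_{i\ge0}g(\zeta_i)Z_i\,\Big|\,\zeta_0=\zeta\Big],\qquad Z_i:=\prod_{l=0}^i\frac1{1+\lambda\tau(\zeta_l)}.
\]
Since $\lambda\tau(\zeta_i)Z_i=Z_{i-1}-Z_i$, the sum is bounded by $C/\lambda$, and its terms with $i>n$ contribute at most $CZ_n/\lambda$. Conditioning on the first step, and then arguing as for \eqref{eq:resolvent}, gives
\begin{equation}\label{eq:u}
\lambda\tau u+(I-P)u=g,\qquad\lambda\|u\|_\mu^2+\|\nabla u\|^2\le C.
\end{equation}
Flat mirrors keep parallel rays parallel, and this gives $u$ a little regularity.

\begin{lemma}\label{lem:holder}
For $|y|\le1$, we have $\|\Delta_yu\|_\mu\le C\lambda^{-2}|y|^{1/18}$.
\end{lemma}
\begin{proof}
We may assume that $\eps:=|y|^{1/3}$ is small. Call a collision regular if $\mathsf d\ge\eps$ and $|v\cdot\alpha_H|\ge\eps$. The others have $\nu$-measure $O(\eps)$.

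Sample $(\omega,v)$ from $\mu$, and run two lasers from $(0,v)$ and $(y,v)$ with the same coins. By \eqref{eq:santalo}, the law of each of their collisions has bounded density with respect to $\nu$. So, outside an event of probability $O(n\eps)$, the origin is at distance at least $\eps$ from all mirrors, and the collisions $\zeta_0,\dots,\zeta_n$ of the first laser are regular, as is $T^{-1}\zeta_0$.

In that case the two lasers hit the same mirrors. Indeed, a parallel line at distance at most $|y|$ meets the mirror of a regular collision within $2\eps^2$ of it, hence in the same facet. Cells are convex, so it meets nothing between two consecutive such facets. Reflecting both lines in one mirror preserves their distance. The corresponding values of $g$ and $\tau$ differ by $O(\eps^2)$, so the two sums over $i\le n$ differ by $O(n^2\eps^2)$.

For either laser, H\"older's inequality and stationarity give
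\[
\EE[Z_n]\le C\int(1+\lambda\tau)^{-n}d\nu\le C(n\lambda)^{-1/2}\int\tau^{-1/2}d\nu\le C(n\lambda)^{-1/2}.
\]
Altogether,
\[
\int|\Delta_yu|\,d\mu\le C\big(\lambda^{-1}n\eps+n^2\eps^2+\lambda^{-3/2}n^{-1/2}\big).
\]
For $n=\lceil\eps^{-2/3}\rceil$ this is $O(\lambda^{-3/2}|y|^{1/9})$. Now use $|u|\le C/\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:infinite}}
We will show that
\begin{equation}\label{eq:goal}
\lambda|\langle u,f\rangle_\mu|\le C\qquad\text{whenever }\|\nabla f\|\le1,
\end{equation}
with $C$ independent of $\lambda$. This is a form of a standard criterion from \cite[Chapter 2]{KLO12}, and it suffices for the following reason. By \eqref{eq:santalo}, it says that $\lambda\tau u$ is bounded in $H_{-1}$. By \eqref{eq:u}, $\lambda\tau u\to0$ in $L^2(\nu)$ as $\lambda\to0$, so it tends weakly to $0$ in $H_{-1}$. Thus $g$ is a weak limit of the tame functions $(I-P)u$. A closed subspace is weakly closed, so $g$ is tame.

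Translations act unitarily on $L^2(\mu)$. Let $\Pi$ be their spectral projection onto $|\xi|\le1$, and for $K\ge2$ let $\Pi_K$ be the projection onto $K/2<|\xi|\le K$.

\smallskip\noindent\emph{High frequencies.} Lemma~\ref{lem:poincare} bounds both $\|\Pi_Kf\|_\mu$ and $\|\Pi_Ku\|_\mu$ by $CK^\gamma$. Lemma~\ref{lem:holder} gives $\|\Pi_Ku\|_\mu\le C\lambda^{-2}K^{-1/18}$. Taking the geometric mean of the two bounds on $\Pi_Ku$, we get
\[
\lambda\sum_K\|\Pi_Ku\|_\mu\|\Pi_Kf\|_\mu\le C\sum_KK^{3\gamma/2-1/36}\le C.
\]

\smallskip\noindent\emph{Low frequencies.} Put $F:=\Pi f$ and $V:=\Pi u$. The operator $\Pi=\Pi Q_1$ commutes with $D$ and with all operations on $v$. So Lemma~\ref{lem:poincare} gives $\Dc(F),\Dc(V)\le C$.

If $G=\Pi G$, then $G=Q_1G$, so $|G(x,v)|\le C\|G(\cdot,v)\|_*$ for bounded $x$. Apply this to $DF$ and to $F-Fs_j$, and use the definition of $\nu$. We obtain
\[
\|F^{\rm av}-F\|_\nu+\|F-FS\|_\nu\le C\Dc(F)\le C.
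\]
By \eqref{eq:u}, $\lambda\tau u=(uT-u)+a$, where $a:=g+p(uTS-uT)$ is odd. Both summands are bounded in $L^2(\nu)$. Hence, by \eqref{eq:santalo},
\[
\lambda\langle u,F\rangle_\mu=\langle\lambda\tau u,F^{\rm av}\rangle_\nu=\langle uT-u,F\rangle_\nu+\tfrac12\langle a,F-FS\rangle_\nu+O(1).
\]
The second term is bounded. The first equals
\[
\langle u,FT^{-1}-F\rangle_\nu=-\langle u,v\cdot DF\rangle_\mu=-\langle V,v\cdot DF\rangle_\mu.
\]
Write $v\cdot D=\sum_{j\le d}(v\cdot\alpha_j)\partial_j$, where the $\partial_j$ differentiate along the basis dual to $\alpha_1,\dots,\alpha_d$. For each $j$, split $V=V_++V_-$ and $F=F_++F_-$ into even and odd parts under $v\mapsto s_jv$. Since $v\cdot\alpha_j$ is odd, integration by parts gives
\[
\langle V,(v\cdot\alpha_j)\partial_jF\rangle_\mu=\langle(v\cdot\alpha_j)V_-,\partial_jF_+\rangle_\mu-\langle\partial_jV_+,(v\cdot\alpha_j)F_-\rangle_\mu.
\]
This is $O(\Dc(V)\Dc(F))$, which proves \eqref{eq:goal}. \qed

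\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:bounds}}\label{sec:proof}

\subsection{The Martingale Approximation}
If $W$ is finite, fix $b$ as in Section~\ref{sec:finite}. Let $g=\sum_jg_j\eta_j$ with real coefficients $g_j$, and put $y:=\sum_jg_j\rho_j\alpha_j$. By Propositions~\ref{prop:finite} and~\ref{prop:infinite}, $qg$ has a corrector $c$. It is balanced by \eqref{eq:even}. The pair $(g,0)+c$ has zero drift, so with $a:=g+c^0$ we have
\[
A_n((g,0))=A_n\big((a,-\tfrac qpa)\big)-A_n(c).
\]
By tameness and the tightness in Lemma~\ref{lem:balanced}, $n^{-1/2}\max_{i\le n}|A_i(c)|\to0$ in probability.

The first term is a martingale with variance $\frac qp\|a\|_\nu^2/|\nu|$ per step. The ergodic theorem gives convergence of its averaged conditional variances, and the conditional Lindeberg condition, for almost every $\zeta_0$. So the martingale invariance principle \cite{HH80} applies for almost every $\zeta_0$, jointly for the $k$ choices $g=\eta_j$. These conclusions persist when $\zeta_0$ has law $\tau\nu$, which is the law of the first collision under $\mu$.

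We now return to $L_t$. Since $\int\tau\,d\nu=1$, there are almost surely $|\nu|t+o(t)$ collisions by time $t$. By the ergodic theorem for each family, the signed number of its mirrors between $0$ and $x$ is $\rho_j\alpha_j\cdot x+o(|x|)$. The normals span $\RR^d$ and flights have bounded length, so the crossing counts determine $L_t$ linearly up to an error $o(|L_t|)+O(1)$. This proves the convergence in Theorem~\ref{thm:main}, with
\begin{equation}\label{eq:sigma}
y^\top\Sigma y=\frac qp\,\|a\|_\nu^2.
\end{equation}
The right side involves $b$ only through $\Vc$. Positivity follows from the lower bound below.

\subsection{Bounds on the Covariance}
The pair $(g,0)$ is the average of $(g,-\frac qpg)$ and $(g,\frac qpg)$. These give a forward and a backward martingale, each with variance $\frac qp\|g\|_\nu^2/|\nu|$ per step. By the triangle inequality and Fatou's lemma,
\[
\frac pq\,y^\top\Sigma y\le\|g\|_\nu^2=\sum_jg_j^2\rho_jm_{1,j}.
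\]
Minimizing over $(g_j)$ with $y$ fixed gives the upper bound in Theorem~\ref{thm:bounds}. In the case of Lemma~\ref{lem:two} we have $c^0=0$, so \eqref{eq:sigma} gives equality.

For the lower bound, take $x\in\RR^d$ and $F(v):=\frac12v\cdot x$. Then $z:=F-FS$ equals $(v\cdot\alpha_j)(\alpha_j\cdot x)$ on the $j$-th family. Since $FT=F$, the function $F$ is orthogonal to every $fT-f$, and hence to $c^0$. As $c^0$ is odd, also $\langle c^0,z\rangle_\nu=0$. Irreducibility gives $m_{2,j}=1/d$, so
\[
\langle a,z\rangle_\nu=\langle g,z\rangle_\nu=\frac{x\cdot y}d,\qquad\|z\|_\nu^2=\sum_j\rho_jm_{3,j}(\alpha_j\cdot x)^2.
\]
Insert $\|a\|_\nu^2\ge\langle a,z\rangle_\nu^2/\|z\|_\nu^2$ into \eqref{eq:sigma} and maximize over $x$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds}. \qed

\section{Proof of Theorem~\ref{thm:monotone}}\label{sec:monotone}

We use two facts about Coxeter arrangements. First, there is a deterministic sequence $r_1,r_2,\dots$ of reflections in the walls of the starting alcove $\mathcal A$ such that, after $n$ collisions, the laser is in $r_1^{\chi_1}\cdots r_n^{\chi_n}\mathcal A$ \cite{DJM25}. Here $\chi_i$ is the indicator of transmission at the $i$-th collision. Second, $\EE|L_t-L_0|^2/t\to d\sigma^2$ \cite[Proposition 6.1]{C25}.

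Choose positive roots with $b\cdot\alpha\ge0$, and let $\rho^\vee:=\sum_{\alpha\in\Phi^+}\alpha/|\alpha|^2$. Then $\beta=b\cdot\rho^\vee$, and $\rho^\vee\cdot\alpha$ is the height of $\alpha$, whose maximum is $h-1$. Let $x_0\in\mathcal A$ be the image of $\rho^\vee/h$ under the affine Weyl group. Its distance to a wall of $\mathcal A$ with root $\alpha$ is $1/(h|\alpha|)$.

Put $X_n:=r_1^{\chi_1}\cdots r_n^{\chi_n}x_0$. Write $r_nx_0-x_0=\ell_nu_n$, where $u_n$ is the outward unit normal of the wall of $r_n$. Let $t$ be the time of the $N$-th collision, and let $\ell:=(\ell_1,\dots,\ell_N)$. By time $t$ the unreflected ray has crossed $t\,b\cdot\alpha+O(1)$ mirrors with root $\alpha$. Hence
\begin{equation}\label{eq:ell}
|\ell|^2=4\beta t/h^2+O(1).
\end{equation}

\begin{lemma}
Let $U$ be the strictly upper triangular part of the Gram matrix $(u_n\cdot u_m)_{n,m\le N}$, and let $\kappa:=p/q$. Then
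\[
\EE|X_N-X_0|^2=F_N(\kappa):=\ell^\top(\kappa+I+2U)^{-1}\ell.
\]
\end{lemma}
\begin{proof}
The $n$-th step has mean square $q\ell_n^2$. The linear part of $r_i^{\chi_i}$ has mean $I-2qu_iu_i^\top$. So for $n<m$, the expected inner product of the $n$-th and $m$-th steps is
\[
-q^2\ell_n\ell_m\,u_n^\top\prod_{n<i<m}(I-2qu_iu_i^\top)\,u_m=-q^2\ell_n\ell_m\big[U(I+2qU)^{-1}\big]_{nm},
\]
as one sees by expanding both sides. Summing gives $q\,\ell^\top(I+2qU)^{-1}\ell$, and $1/q=1+\kappa$.
\end{proof}

The symmetric part of $I+2U$ is the Gram matrix, which is positive semidefinite. Thus, for complex $\kappa$ with $\operatorname{Re}\kappa>0$ and $y:=(\kappa+I+2U)^{-1}\ell$,
\begin{equation}\label{eq:positive}
\operatorname{Re}F_N(\kappa)\ge(\operatorname{Re}\kappa)|y|^2,\qquad|F_N(\kappa)|\le|\ell|^2/\operatorname{Re}\kappa.
\end{equation}
With \eqref{eq:ell}, this proves the upper bound in Theorem~\ref{thm:monotone}.

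For the lower bound, let $e_0:=\rho^\vee$, and define $z_n:=e_{n-1}\cdot u_n$ and $e_n:=e_{n-1}-2z_nu_n$. Unfolding the reflections shows that $z_n=\rho^\vee\cdot\alpha/|\alpha|$, where $\alpha$ is the positive root of the $n$-th mirror crossed by the unreflected ray. It also shows that $z\cdot\ell=\rho^\vee\cdot(r_1\cdots r_Nx_0-x_0)$. Therefore
\[
|z|^2\le(h-1)^2\beta t+O(1),\qquad z\cdot\ell=\beta t+O(1).
\]
The $n$-th entry of $(I+2U^\top)z$ is $z_n+u_n\cdot(e_0-e_{n-1})=u_n\cdot e_0$. Every wall occurs in the sequence $(r_n)$, since a proper subset of the walls generates a finite group. So $u_1,\dots,u_{n_0}$ span $\RR^d$ for some $n_0$. Add to $z$ a fixed vector $z'$, supported on these indices, with $2\sum_nz_n'u_n=-e_0$. The two estimates above still hold, and now $|(I+2U^\top)z|=O(1)$. For real $\kappa>0$ we get
\[
z\cdot\ell=z^\top(\kappa+I+2U)y\le(\kappa|z|+O(1))\,|y|.
\]
By \eqref{eq:positive}, $\liminf F_N(\kappa)/t\ge\beta/(\kappa(h-1)^2)$, which is the lower bound.

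Finally, by \eqref{eq:positive} and Vitali's theorem, $F_N/t$ converges on the right half-plane to a holomorphic function $F$ with nonnegative real part. On the positive axis it equals $d\sigma^2$ and tends to $0$ at infinity. The Herglotz representation gives a positive measure $m$ on $\RR$ with
\[
F(\kappa)=\int\frac\kappa{\kappa^2+s^2}\,dm(s),\qquad\kappa>0.
\]
Letting $\kappa\to0$ and $\kappa\to\infty$ in our two bounds on $\kappa F(\kappa)$ yields
\[
m(\{0\})\ge\frac{\beta}{(h-1)^2},\qquad m(\RR)\le\frac{4\beta}{h^2}\le4m(\{0\}).
\]
Since $(x-1)/(x+1)^2\le1/8$ for $x\ge0$,
\[
\kappa^2F'(\kappa)=\int\frac{\kappa^2(s^2-\kappa^2)}{(\kappa^2+s^2)^2}\,dm(s)\le-m(\{0\})+\tfrac18m(\RR\setminus\{0\})\le-\tfrac58m(\{0\})<0.
\]
As $\kappa$ increases with $p$, the variance is strictly decreasing in $p$. \qed

\section{Further Directions}

The restriction on angles is used only in Lemma~\ref{lem:small}. At an exponentially Liouville angle, both alternating words can run into very shallow collisions before they produce a small enough translation. We expect this to be a defect of the method.

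\begin{conj}
Theorem~\ref{thm:main} holds for exceptional arrangements too, and the convergence holds for almost every $(\omega,b)$.
\end{conj}

Lemma~\ref{lem:balanced} uses neither the bounds on the gaps nor the finiteness of the set of directions. This suggests a wider scope.

\begin{conj}
The random billiard walk in an isotropic Poisson hyperplane process converges to isotropic Brownian motion.
\end{conj}

Foams, such as the honeycomb of \cite{MS03}, seem to need a further idea. Their mirrors are bounded, so a line no longer meets every mirror, and Lemma~\ref{lem:reflect} has no direct analogue.

\end{document}
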